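\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathbb{O}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The subform theorem for the norm of an Albert algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Albert algebras, Cayley plane, plane cubics, Cassels--Pfister theorem}

\begin{abstract}
Let $J$ be an Albert algebra over a field $k$ of characteristic $\neq 2,3$, with cubic norm $N$. We prove the analogue for $N$ of the Cassels--Pfister subform theorem in three variables: a ternary cubic form is a value of $N$ over $k(x_1,x_2,x_3)$ if and only if it is obtained from $N$ by a linear substitution. Moreover, an Albert division algebra acquires zero divisors over the function field of a smooth plane cubic if and only if this cubic is a plane section of the hypersurface $N=0$. The proof is a descent on the degree of curves of genus one on the twisted Cayley plane $E_6/P$.
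\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an anisotropic quadratic form over a field $k$. By the subform theorem of Cassels and Pfister \cite{Ca,Pf}, a quadratic form $p(x_1,\dots,x_n)$ is a value of $q$ over $k(x_1,\dots,x_n)$ only if it is obtained from $q$ by a linear substitution. This is the basic tool for deciding which function fields split a Pfister form. For instance, an octonion division algebra is split by the function field of a conic if and only if the conic is a plane section of its norm quadric.

Assume from now on that $\operatorname{char}k\neq2,3$. The cubic counterparts of octonion algebras are the Albert algebras, i.e., the exceptional central simple Jordan algebras. Such an algebra $J$ has dimension $27$ and carries a cubic norm $N$, which is anisotropic exactly when $J$ is a division algebra.

\begin{dfn}
A cubic form $f\in k[x_1,\dots,x_n]$ is a \emph{value} of $N$ if $f=N(y)$ for some $y\in J\otimes k(x_1,\dots,x_n)$. It is a \emph{subform} of $N$ if $f=N\circ\varphi$ for some linear map $\varphi\colon k^n\to J$. It is \emph{similar to a subform} if $cf$ is a subform for some $c\in k^*$.
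\end{dfn}

The subform problem for Albert algebras asks whether every cubic form which is a value of $N$ is a subform of $N$.

\begin{rem}
For binary forms, and for the norm form of a cubic field $E$, a positive answer amounts to the known fact that $E$ embeds into an isotope of a division algebra $J$ as soon as $J\otimes E$ has zero divisors. We recall the short argument in Section 4. To our knowledge, these were the only known cases for division algebras. A theorem of Cassels--Pfister type in one variable for associative algebras with involution is due to Tignol \cite{Ti}.
\end{rem}

\begin{rem}
For an associative algebra of degree $3$, the case of a smooth plane cubic $C$ is well understood. Both the Brauer classes split by $k(C)$ and the determinantal equations of $C$ come from Galois invariant classes of line bundles; see Haile \cite{Ha}, Van den Bergh \cite{VdB}, and Ciperiani and Krashen \cite{CK}. This approach does not apply to Albert algebras, whose splitting is governed by a cohomology class of degree three. Over the complex numbers, linear sections of $N=0$ were studied by Iliev and Manivel \cite{IM}.
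\end{rem}

In this paper, we solve the problem for all forms in at most three variables.

\begin{theo}\label{main1}
Let $J$ be an Albert division algebra and $C\subset\PP^2$ a smooth cubic with equation $f=0$. Then $N$ is isotropic over $k(C)$ if and only if $f$ is similar to a subform of $N$.
\end{theo}

\begin{theo}\label{main2}
Let $J$ be any Albert algebra. A cubic form in $n\leq3$ variables is a value of $N$ if and only if it is a subform of $N$.
\end{theo}

As a consequence, we determine the classes $[A]\cup(a)\in H^3(k,\mu_3^{\otimes2})$, with $A$ of degree $3$, which vanish over $k(C)$ (see \ref{symbols}). Some bound on $n$ is necessary, because Theorem \ref{main2} is false for $n=27$ (see \ref{fail}). We do not decide the cases $4\leq n\leq26$.

If $N$ is isotropic over $k(C)$, then $C$ maps to the twisted Cayley plane of $J$. We lower the degree of this map by means of the quadratic operators $U_u$ of $J$, which take the place of the reflections in the argument of Cassels. As in Harder's reduction theory \cite{Har}, the auxiliary vectors $u$ are supplied by the Riemann--Roch theorem.

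\section{Albert Algebras}

We collect here some standard facts, for which we refer to \cite{Ja,KMRT,McC,SV}.

Denote by $T(x,y)$ the nondegenerate trace form of $J$ and by $x\mapsto x^\#$ the quadratic adjoint map, so that $T(x^\#,y)$ is the derivative of $N$ at $x$ in the direction $y$. Put
\[ x\times y=(x+y)^\#-x^\#-y^\#,\qquad U_xy=T(x,y)x-x^\#\times y. \]
One has the identities
\begin{gather}
x^{\#\#}=N(x)x,\qquad N(x^\#)=N(x)^2,\qquad N(U_xy)=N(x)^2N(y),\label{id1}\\
(x\times y)^\#+x^\#\times y^\#=T(x^\#,y)y+T(y^\#,x)x.\label{id2}
\end{gather}
An element $e\neq0$ has \emph{rank one} if $e^\#=0$. By (\ref{id1}), the form $N$ is isotropic over a field $K\supset k$ if and only if $J_K$ contains an element of rank one. Over a finite field $N$ is always isotropic.

The elements of rank one form the \emph{Cayley plane} $\Omega\subset\PP(J)$. It is a projective homogeneous space of dimension $16$ under the isometry group $G$ of $N$, which is connected and semisimple of type $E_6$. If $\Omega(K)\neq\emptyset$, then $G(K)$ acts transitively on $\Omega(K)$ \cite[20.5]{Bo}.

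Let $\Oc$ be an octonion algebra with norm $\nu$ and trace $t$. The Albert algebra $H_3(\Oc)$ consists of the tuples $x=(\xi_1,\xi_2,\xi_3;c_1,c_2,c_3)$ with scalars $\xi_i$ and $c_i\in\Oc$, and
\[ N(x)=\xi_1\xi_2\xi_3-\sum_i\xi_i\nu(c_i)+t(c_1c_2c_3). \]
The $i$-th scalar and octonion coordinates of $x^\#$ are
\[ \xi_j\xi_l-\nu(c_i),\qquad \overline{c_jc_l}-\xi_ic_i, \]
where $(i,j,l)$ is a cyclic permutation of $(1,2,3)$.

If $N$ is isotropic over $K$, then $N_K$ is similar to the norm of $H_3(\Oc)$ for a unique octonion algebra $\Oc$ over $K$. We say that $J_K$ is \emph{split} if $\Oc$ is split.

\begin{prop}\label{local}
Let $e\in J_K$ have rank one and put $V=e\times J_K$.
\begin{itemize}
\item[(i)] We have $\dim V=10$, and $v^\#=q(v)e$ for $v\in V$, where $q$ is a nondegenerate quadratic form on $V$. In particular, $V\times V\subset Ke$.
\item[(ii)] The element $U_ue$ depends only on the class of $u$ in $J_K/V$, and $(U_ue)^\#=0$.
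\item[(iii)] If $J_K$ is not split, then $U_ue\neq0$ for all $u\notin V$. If $J_K$ is split, then $U_ue$ vanishes on a $4$-dimensional subspace of $J_K/V$.
\item[(iv)] Assume that $u\notin V$ and $U_ue=0$. Then the map $x\mapsto x^\#$ vanishes on both subspaces
\[ R=Ke+u\times V,\qquad W=\{v\in V\;:\;u\times v\in Ke\}, \]
and $\dim W\leq5$.
\end{itemize}
\end{prop}

\noindent
{\em Proof.}
Choose a linear isomorphism $g\colon J_K\to H_3(\Oc)$ with $N(gx)=\lambda N(x)$ and $ge=(1,0,0;0,0,0)$. Define $g'$ by $T(gx,g'y)=T(x,y)$. Then
\[ (gx)^\#=\lambda g'(x^\#),\qquad (g'y)^\#=\lambda^{-1}g(y^\#),\qquad U_{g'u}(ge)=g'(U_ue). \]
Applying $g$ to $e$ and $R$, and $g'$ to $u$, $V$ and $W$, we may assume that $J_K=H_3(\Oc)$ and $e=(1,0,0;0,0,0)$.

Now $e\times x=(0,\xi_3,\xi_2;-c_1,0,0)$. Hence $V$ consists of the elements
\[ v=(0,\xi_2,\xi_3;c_1,0,0), \]
and $v^\#=(\xi_2\xi_3-\nu(c_1))e$. This proves (i).

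For $u=(\alpha,*,*;*,b,c)$ we compute
\[ U_ue=(\alpha^2,\nu(c),\nu(b);\overline{bc},\alpha b,\alpha c). \]
The adjoint of this element is zero, because $\nu(bc)=\nu(b)\nu(c)$, $(bc)\bar c=\nu(c)b$ and $\bar b(bc)=\nu(b)c$. This proves (ii). The first claim of (iii) follows from the anisotropy of $\nu$. For the second one, take $\alpha=0$, $c=0$, and let $b$ run over a maximal totally isotropic subspace of $\Oc$.

In (iv), the spaces $R$ and $W$ depend only on $u$ modulo $V$, by (i). So we may take $u=(0,0,0;0,b,c)$, where $(b,c)\neq0$ and $\nu(b)=\nu(c)=0$, $bc=0$. Then $u^\#=0$, and for $v$ as above
\[ u\times v=(0,0,0;0,\ \overline{cc_1}-\xi_2b,\ \overline{c_1b}-\xi_3c). \]
Thus $e\times(u\times v)=0$. By (\ref{id2}), we also have $(u\times v)^\#=q(v)T(e,u)u=0$. Therefore the adjoint map vanishes on $R$.

If $v\in W$, then $\xi_2b=\bar c_1\bar c$ and $\xi_3c=\bar b\bar c_1$. It follows that
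\[ \xi_2\xi_3b=\bar c_1(c_1b)=\nu(c_1)b,\qquad \xi_2\xi_3c=(cc_1)\bar c_1=\nu(c_1)c, \]
so $q(v)=0$. Hence $W$ is totally isotropic for $q$, which gives the remaining claims.
\qed

\section{Curves of genus one on $\Omega$}

In this section, $J$ is a division algebra and $C$ is a smooth plane cubic such that $N$ is isotropic over $k(C)$. In particular, $k$ is infinite and there exists a morphism $C\to\Omega$. We put $H=\OO_C(1)$. All bundles and morphisms are defined over $k$. We use the Riemann--Roch theorem in the form $h^0(\mathcal E)\geq\deg\mathcal E$ for a vector bundle $\mathcal E$ on $C$.

\begin{dfn}
Let $P$ be a line bundle on $C$. A \emph{rank one section} of $J\otimes P$ is a nonzero global section $s$ with $s^\#=0$. The \emph{degree} of a morphism $\sigma\colon C\to\Omega$ is the degree of $\sigma^*\OO(1)$.
\end{dfn}

A rank one section of $J\otimes P$ with divisor of zeros $Z$ defines a morphism $\sigma$ with $\sigma^*\OO(1)=P(-Z)$. Conversely, we regard a morphism $\sigma$ as a nowhere vanishing rank one section of $J\otimes\sigma^*\OO(1)$.

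\begin{prop}\label{low}
The degree of every line bundle on $C$ is divisible by $3$. Every morphism $\sigma\colon C\to\Omega$ has degree at least $6$.
\end{prop}

\noindent
{\em Proof.}
Since $\Omega(k)=\emptyset$, we have $C(k)=\emptyset$. So $C$ carries no line bundle of degree $1$, and the first claim follows from $\deg H=3$.

A morphism of degree $0$ is constant and gives a point of $\Omega(k)$. If $L=\sigma^*\OO(1)$ has degree $3$, then $L$ embeds $C$ as a plane cubic, and $\sigma$ is induced by a nonzero linear map $\psi\colon H^0(L)^*\to J$. The coordinates of $\psi^\#$ are quadratic forms vanishing on this cubic, hence they are zero. Thus $J$ contains an element of rank one, a contradiction.
\qed

\medskip

In particular, every effective divisor of degree $3$ on $C$ is a single closed point of degree $3$. Such points exist, since $H$ is effective.

\begin{prop}\label{square}
For every morphism $\sigma\colon C\to\Omega$ there exists a morphism $\tau\colon C\to\Omega$ with $\tau^*\OO(1)\cong\sigma^*\OO(2)$.
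\end{prop}

\noindent
{\em Proof.}
For a geometric point $[e]\in\Omega$, the locus
\[ \{[e']\in\Omega\;:\;e\times e'=0\} \]
has dimension at most $14$. Indeed, in the coordinates of \ref{local}, such an $e'$ has the form $(\alpha,0,0;0,b,c)$ with $\nu(b)=\nu(c)=0$. Since $\Omega$ is homogeneous of dimension $16$, the closed subset
\[ \{(x,g)\in C\times G\;:\;\sigma(x)\times g\sigma(x)=0\} \]
has codimension at least $2$. Its projection to $G$ is therefore a proper closed subset. The set $G(k)$ is Zariski dense in $G$ \cite[18.3]{Bo}, so we can choose $g\in G(k)$ outside this projection. Then $\tau=\sigma\times g\sigma$ vanishes nowhere, and $\tau^\#=0$ by (\ref{id2}).
\qed

\medskip

Let $\sigma$ be a morphism of degree $d$ and $L=\sigma^*\OO(1)$, so that $L^{-1}$ is a subbundle of $J\otimes\OO_C$. By \ref{local}(i), the spaces $\sigma(x)\times J$ form a subbundle $\VV_\sigma\subset J\otimes\OO_C$ of rank $10$, which carries a nondegenerate quadratic form with values in $L^{-1}$. Hence $\VV_\sigma\cong\VV_\sigma^*\otimes L^{-1}$ and $\deg\VV_\sigma=-5d$. The quotient
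\[ \QQ_\sigma=(J\otimes\OO_C)/\VV_\sigma \]
has rank $17$ and degree $5d$. For a line bundle $M$ of degree $m$ we obtain
\begin{equation}\label{RR}
h^0(\QQ_\sigma\otimes M^{-1})\geq5d-17m.
\end{equation}
By \ref{local}(ii), every section $u$ of $\QQ_\sigma\otimes M^{-1}$ defines a section
\[ U_u\sigma\in H^0(J\otimes L\otimes M^{-2}), \]
which is either zero or of rank one. The next statement deals with the first possibility.

\begin{prop}\label{null}
Assume that $m\geq0$ and that $U_u\sigma=0$ for some nonzero section $u$ of $\QQ_\sigma\otimes M^{-1}$. Then $J\otimes P$ has a rank one section for every line bundle $P$ with
\[ 11\deg P>6d-5m. \]
\end{prop}

\noindent
{\em Proof.}
By \ref{local}(i), the rule $v\mapsto u\times v$ defines a homomorphism
\[ \VV_\sigma\otimes M\longrightarrow(J\otimes\OO_C)/L^{-1}. \]
Write its kernel as $\WW\otimes M$ with $\WW\subset\VV_\sigma$, and let $\RR\subset J\otimes\OO_C$ be the preimage of its image. We apply \ref{local}(iv) over the field $k(C)$. It shows that $\WW$ has rank $r\leq5$, and that every nonzero section of $\WW\otimes P$ or of $\RR\otimes P$ is a rank one section of $J\otimes P$. The exact sequence
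\[ 0\to L^{-1}\to\RR\to(\VV_\sigma/\WW)\otimes M\to0 \]
shows that $\RR$ has rank $11-r$ and degree $-6d-\deg\WW+(10-r)m$. Therefore
\[ \deg(\WW\otimes P)+\deg(\RR\otimes P)\geq11\deg P-6d+5m>0. \]
One of these two bundles has positive degree, and hence a nonzero section.
\qed

\begin{coro}\label{reduce}
If $d\geq12$, then $J\otimes L\otimes M^{-2}$ has a rank one section for every line bundle $M$ of degree $3$.
\end{coro}

\noindent
{\em Proof.}
Since $5d-51>0$, inequality (\ref{RR}) provides a nonzero section $u$ of $\QQ_\sigma\otimes M^{-1}$. If $U_u\sigma\neq0$, this is the required section. Otherwise we apply \ref{null} to $P=L\otimes M^{-2}$, which is possible because
\[ 11(d-6)-(6d-15)=5d-51>0. \]
\qed

\begin{theo}\label{sextic}
The minimal degree of a morphism $C\to\Omega$ equals $6$. Moreover, $J\otimes H^2$ has a rank one section.
\end{theo}

\noindent
{\em Proof.}
Let $\sigma$ be a morphism of minimal degree $d$. By \ref{low} and \ref{reduce}, we have $d=6$ or $d=9$. Suppose that $d=9$. There are two possibilities.

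\begin{itemize}
\item The algebra $J_{k(z)}$ is split for some closed point $z\in C$ of degree $3$.

Let $S$ be a $4$-dimensional subspace of the fibre of $\QQ_\sigma$ at $z$ as in \ref{local}(iii). The requirement $u(z)\in S$ imposes at most $3\cdot13=39$ linear conditions over $k$ on $u\in H^0(\QQ_\sigma)$, whereas $h^0(\QQ_\sigma)\geq45$. So there is a section $u\neq0$ such that $U_u\sigma$ vanishes at $z$. If $U_u\sigma\neq0$, it defines a morphism of degree at most $6$. If $U_u\sigma=0$, we get such a morphism from \ref{null} with $M=\OO_C$ and $P=H^2$, since $66>54$.

\medskip

\item The algebra $J_{k(z)}$ is non-split for every closed point $z$ of degree $3$.

By \ref{square}, there is a morphism $\tau$ of degree $18$. By (\ref{RR}), the bundle $\QQ_\tau\otimes H^{-1}$ has a nonzero section $u$. Near a point $z$ of degree $3$, write $u=\pi^ju_0$, where $\pi$ is a local parameter and $u_0(z)\neq0$. Then $U_u\tau=\pi^{2j}U_{u_0}\tau$, and $U_{u_0}\tau$ does not vanish at $z$ by \ref{local}(iii). Thus $U_u\tau$ is a rank one section with values in a line bundle of degree $12$, and it has even order at every point of degree $3$.

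By the minimality of $d=9$, its divisor of zeros has degree at most $3$. This divisor cannot be a simple point of degree $3$, so it is zero. We obtain a morphism of degree exactly $12$, and \ref{reduce} yields one of degree at most $6$.
\end{itemize}

In both cases we have a contradiction. Hence $L=\sigma^*\OO(1)$ has degree $6$. By \ref{square}, there is a morphism $\tau$ of degree $12$ with $\tau^*\OO(1)\cong L^2$. We apply \ref{reduce} to $\tau$ and to the line bundle $M=L\otimes H^{-1}$ of degree $3$. Since $L^2\otimes M^{-2}=H^2$, the second claim follows.
\qed

\section{Subforms of $N$}

\noindent
{\em Proof of Theorem \ref{main1}.}
If $N\circ\varphi=cf$ with $c\neq0$, then the value of $\varphi$ at the generic point of $C$ is a nontrivial zero of $N$.

Conversely, let $N$ be isotropic over $k(C)$. By \ref{sextic}, there is a nonzero homogeneous quadratic polynomial $s\in J\otimes k[x_1,x_2,x_3]$ such that $s^\#$ vanishes on $C$. Since $s^\#$ has degree $4$, we have
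\[ s^\#=f\varphi \]
with a linear map $\varphi\colon k^3\to J$. By (\ref{id1}),
\[ N(s)^2=f^3N(\varphi). \]
The sextic $N(s)$ is nonzero, because $N$ stays anisotropic over $k(x_1,x_2,x_3)$. As $f$ is irreducible, $f^2$ divides $N(s)$. So $N(s)=cf^2$ with $c\in k^*$, and $N\circ\varphi=c^2f$.
\qed

\medskip

The map $\varphi$ is injective since $C$ is not a cone. Thus $C$ is indeed a plane section of the hypersurface $N=0$.

\begin{prop}\label{reduced}
If $J$ is not a division algebra, then every ternary cubic form is a subform of $N$.
\end{prop}

\noindent
{\em Proof.}
The claim depends only on the similarity class of $N$, so we may take $J=H_3(\Oc)$. The algebra $\Oc$ has a basis $\{\epsilon_g\}$ indexed by $g\in(\mathbb Z/2)^3$ with $\epsilon_g\epsilon_h\in k^*\epsilon_{g+h}$. Let $\alpha,\beta,\gamma$ be a basis of $(\mathbb Z/2)^3$ and put
\[ c_2=x_1\epsilon_0+x_2\epsilon_\alpha+x_3\epsilon_\beta,\qquad c_3=x_1\epsilon_0+x_2\epsilon_\gamma+x_3\epsilon_{\alpha+\beta}. \]
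The coordinates of $c_2c_3$ with indices $0$, $\gamma$, $\alpha+\beta$, $\alpha+\gamma$, $\beta+\gamma$ are nonzero multiples of $x_1^2$, $x_1x_2$, $x_1x_3$, $x_2^2$, $x_2x_3$. The coordinate with index $\alpha$ involves $x_3^2$. So the coordinates of $c_2c_3$ span all ternary quadratic forms. Therefore every ternary cubic form equals
\[ t(c_1c_2c_3)=N(0,0,0;c_1,c_2,c_3) \]
for a suitable linear map $c_1\colon k^3\to\Oc$.
\qed

\medskip

\noindent
{\em Proof of Theorem \ref{main2}.}
Every subform is a value. For the converse, we may assume by \ref{reduced} that $J$ is a division algebra. Let $f=N(y)\neq0$. If $w$ is a discrete valuation of $k(x_1,\dots,x_n)$, trivial on $k$, and $N$ is anisotropic over its residue field, then $w(f)$ is divisible by $3$.

We first apply this to the order of vanishing at a point $a\in k^n$, whose residue field is purely transcendental over $k$. We find that either $f(a)\neq0$ or $f(x+a)=f(x)$. Hence, after a linear change of coordinates, $f$ is an anisotropic form in $x_1,\dots,x_l$ for some $l\leq3$.

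Let us show that $f$ is similar to a subform. This is clear for $l=1$. For $l\geq2$, the form $f$ is irreducible, and $N$ is isotropic over the residue field $\kappa$ of the $f$-adic valuation.

\begin{itemize}
\item If $l=3$ and the curve $C$ defined by $f$ is smooth, then $\kappa$ is purely transcendental over $k(C)$, and we apply Theorem \ref{main1}.

\medskip

\item Otherwise, $f$ is a multiple of the restriction of the norm $N_{E/k}$ of a cubic field $E$ to an $l$-dimensional subspace. This is clear for $l=2$. For $l=3$, an anisotropic cubic has no point of degree $\leq2$, so if it is singular, it is a triangle of conjugate lines.

Now $\kappa$ is purely transcendental over $E$, so $J_E$ contains an element $e$ of rank one. Let $e_1,e_2,e_3$ be its conjugates. The linear map $\varphi\colon E\to J$, $\varphi(\lambda)=\Tr_{E/k}(\lambda e)$, is nonzero. Since $e_i^\#=0$, it satisfies
\[ N(\varphi(\lambda))=T(e_1\times e_2,e_3)\,N_{E/k}(\lambda). \]
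The constant factor is nonzero because $N$ is anisotropic.
\end{itemize}

Thus $N\circ\varphi=cf$ for some linear $\varphi$ and some $c\in k^*$. Evaluating at a general point $a\in k^n$, we get $c=N(\varphi(a))/N(y(a))$. Every nonzero value $N(v)$, $v\in J$, is a similarity factor of $N$: by (\ref{id1}), the map $N(v)^{-1}U_v^2$ multiplies $N$ by $N(v)$. Hence there is a similarity $g$ with factor $c^{-1}$, and $f=N\circ(g\varphi)$.
\qed

\medskip

Recall that the Serre--Rost invariant $g_3(J)\in H^3(k,\mu_3^{\otimes2})$ is compatible with field extensions, depends only on the isotopy class of $J$, and is nonzero if and only if $J$ is a division algebra. For the first Tits construction $J(A,a)$, attached to a central simple algebra $A$ of degree $3$ and $a\in k^*$, it equals $[A]\cup(a)$. An Albert algebra containing the Jordan algebra $A^+$ is of the form $J(A,a)$. See \cite{Ro,PR} and \cite[\S\S39--40]{KMRT}.

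\begin{coro}
Let $J$ be a division algebra and $C$ a smooth plane cubic. Then $C$ is a plane section of $N=0$ if and only if $g_3(J)$ vanishes over $k(C)$. In particular, this property does not depend on the plane embedding of $C$, and it holds over $k$ as soon as it holds over a finite extension of degree prime to $3$.
\end{coro}

\noindent
{\em Proof.}
The first claim restates Theorem \ref{main1}. The last one follows by restriction and corestriction.
\qed

\begin{coro}\label{symbols}
Let $\xi\neq0$ be a class of the form $g_3(J)$, for instance $\xi=[A]\cup(a)$ with $A$ of degree $3$. Let $C$ be a smooth plane cubic. Then $\xi$ vanishes over $k(C)$ if and only if
\[ \xi_K=[B]\cup(b) \]
for some extension $K/k$ of degree at most $2$, some $b\in K^*$, and some central simple $K$-algebra $B$ of degree $3$ which is split by $K(C)$.
\end{coro}

\noindent
{\em Proof.}
The condition is sufficient by restriction and corestriction.

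If $\xi$ vanishes over $k(C)$, choose $\varphi$ with $N\circ\varphi=cf$ by Theorem \ref{main1}. Replacing $J$ by an isotope, which only rescales $N$, we may assume that $\varphi(1,0,0)=1$. The unital subalgebra $J_1$ generated by the image of $\varphi$ then has two generators. By the Shirshov--Cohn theorem \cite{Ja}, it is special, so $J_1\neq J$. It has dimension at least $3$, and it is not a cubic field because $C$ is smooth.

By the classification of Jordan division algebras of degree $3$ \cite[\S37]{KMRT}, there is an extension $K/k$ of degree at most $2$ such that $J_1\otimes K\cong B^+$, with $B$ central simple of degree $3$. The reduced norm of $B$ has the subform $cf$, so $B$ is split by $K(C)$. Finally, $J_K$ contains $B^+$, so $J_K\cong J(B,b)$ for some $b\in K^*$.
\qed

\begin{rem}\label{fail}
Theorem \ref{main2} does not extend to $n=27$. Let $J$ and $J'$ be non-isotopic Albert division algebras which become isomorphic over a quadratic extension, and let $N$, $N'$ be their norms. Over $F=k(x_1,\dots,x_{27})$, the cubic form $N(y)-N'(x)w^3$ in $(y,w)$ has a nontrivial zero in a quadratic extension, hence in $F$. There $w\neq0$, so $N'$ is a value of $N$. It is not a subform, since Albert algebras with similar norms are isotopic.

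Such pairs are given by the second Tits constructions $J(B,\tau,1,\mu)$ and $J(B,\tau',1,\mu)$. Here $\mu$ is a central element of $B$ of norm $1$ which is not a reduced norm, and exactly one of the unitary involutions $\tau,\tau'$ is distinguished. The invariants $f_3$ of these two algebras are then different \cite[\S\S19, 39, 40]{KMRT}.
\end{rem}

\end{document}
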